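# Sharp stability in the rigidity theorem for Perelman's entropy on RCD(0,N) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an RCD(0,N) space, the W-entropy of the heat kernel is non-increasing, and if its derivative vanishes at one time then the space is a cone. We make this quantitative, with no non-collapsing assumption. If −tW′(t) = ε at a single time, then at scale √t the volume ratio is constant up to Cε^{1/4}, and the space is Cε^{1/max{4,N}}-close to a metric cone. The first exponent is optimal for all N, and the second is optimal for N ≤ 4. For N ≥ 5, the critical exponent for the distance to a cone in terms of the entropy drop is 1/(N−1).

## 1. Introduction

Let $(X,d,m)$ be an RCD$(0,N)$ space with full support, $1\le N<\infty$. Fix $x\in X$ and write $B_r=B_r(x)$ and $d_x=d(x,\cdot)$. Let $\rho_t(y,z)$ be the heat kernel, and write $\rho_t=\rho_t(x,\cdot)=(4\pi t)^{-N/2}e^{-f_t}$. The entropy, its dissipation and its mean dissipation are
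$$W(t)=\int(t|\nabla f_t|^2+f_t-N)\rho_t\,dm,\qquad E(t)=-tW'(t),\qquad D(t)=\frac1t\int_0^tE(s)\,ds .$$

We compare these with two geometric quantities. The first is the volume ratio
$$v(r)=\frac{m(B_r)}{\omega_Nr^N},\qquad \omega_N=\frac{\pi^{N/2}}{\Gamma(N/2+1)}.$$
The second is the pointed Gromov–Hausdorff distance to cones. Let $\mathcal C(r)$ be the infimum of all $\varepsilon$ for which there are a metric cone with vertex $o$ and a correspondence between $\bar B_r(x)$ and $\bar B_r(o)$ that contains $(x,o)$ and has distortion at most $\varepsilon r$. Always $\mathcal C(r)\le2$.

### Known results

The formula for $W'$ is due to Ni [N] on manifolds and to X.-D. Li [L] on weighted manifolds. On RCD$(0,N)$ spaces, Kuwada and Li [KL] proved monotonicity, rigidity and a qualitative almost rigidity statement; see also [JZ]. Brena [B, Theorem 1.7] proved that $W$ is locally absolutely continuous and everywhere differentiable, and established the formula for $W'$. He deduced that $E(t)=0$ at one time forces $X$ to be a cone with vertex $x$. Li and Zhang [LZ] obtained related formulas for other solutions under integrability hypotheses. Cheeger, Jiang and Naber [CJN, §4.6] compare entropy and volume ratio qualitatively on non-collapsed manifolds. These results give no rate in the rigidity theorem.

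On smooth manifolds, power rates are known for other quantities, following Cheeger and Colding [CC]. Colding [C] and Breiner and Park [BP] bound the distance to a cone by a power of the pinching of Green function functionals. They assume Euclidean volume growth, and their constants depend on it. Huang, Luo and Zhou [HLZ, §6] give a polynomial rate starting from an almost conical function.

### New results

**Theorem 1.** For $R\ge1$ there are constants $C,C'$, depending only on $N$ and $R$, such that for every $t>0$:

(a) for all $0<r\le R\sqrt t$,
$$|\log v(r)-W(t)|\le C\frac{\sqrt t}{r}D(t)^{1/2}\le C'\frac{\sqrt t}{r}E(t)^{1/4};$$

(b) $\ \mathcal C(R\sqrt t)\le C\,E(t)^{1/\max\{4,N\}}$.

If $E(t)=0$, then (a) shows that $v$ is constant on $(0,\infty)$. By [DG], this recovers the rigidity theorem of [B].

**Theorem 2.** Let $N\ge5$, $R\ge1$ and $0<\alpha<1/(N-1)$. With $C=C(N,R,\alpha)$,
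$$\mathcal C(R\sqrt t)\le C\,D(t)^\alpha\le C\,\big(W(0+)-W(t)\big)^\alpha .$$

**Theorem 3 (sharpness).**

(i) For every $N$, the exponents $1/2$ and $1/4$ in Theorem 1(a) cannot be increased, and Theorem 1(b) fails with any exponent above $1/4$.

(ii) For $N>2$ and $\alpha>1/(N-1)$, no uniform bound for $\mathcal C(R\sqrt t)$ holds with the power $\alpha$ of $E(t)$, of $D(t)$, or of $W(0+)-W(t)$.

For integer $N$, both statements hold already among convex subsets of $\mathbb R^N$ with Lebesgue measure.

Two cases remain open. One is the endpoint $\alpha=1/(N-1)$ in Theorem 2. The other is the best exponent in Theorem 1(b) for $N>4$, which we only locate between $1/N$ and $1/\max\{4,N-1\}$. No curvature bound is claimed for the cross-section of the approximating cone.

Theorem 1(a) follows from a sharp heat kernel lower bound in terms of the Nash entropy (§3). For the metric estimates we follow the gradient flow of an almost conical function, in the spirit of [CC, CN]. In place of the segment inequality we use an identity for $\log\rho_\tau$ whose error is an average over Brownian bridges (§4). The concentration of these bridges produces the exponent $1/(N-1)$.

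## 2. Tools

Integrals are against $m$ unless indicated, $(u)_B$ is the mean of $u$ over $B$, and $P_t$ is the heat semigroup. In this section $C=C(N)$.

**(F1)** The function $v$ is non-increasing, for any centre (Bishop–Gromov). The $L^1$ and $L^2$ Poincaré inequalities hold on balls [R, HK], and the maximal operator $M$ is bounded on $L^2$. For each ball $B_r(y)$ there is a cut-off $0\le\chi\le1$, equal to $1$ on it and supported in $B_{2r}(y)$, with $r|\nabla\chi|+r^2|\Delta\chi|\le C$ [MN].

**(F2)** With $d=d(y,z)$, the Gaussian bounds [S, JLZ] read
$$\frac{e^{-d^2/3t}}{C\,m(B_{\sqrt t}(y))}\le\rho_t(y,z)\le\frac{C(1+d^2/t)^Ce^{-d^2/4t}}{m(B_{\sqrt t}(y))}.\tag{2.1}$$
For any pole, the Li–Yau and Harnack inequalities [J2] read
$$\Delta f_t\le \frac N{2t},\qquad f_t(z)\le f_s(y)+\frac{d^2}{4(t-s)}\quad(s<t).\tag{2.2}$$
The Hamilton-type estimates [B, Theorem 1.1], applied to $\rho_{t/2}(y,\cdot)$ and combined with (2.1) and (2.2), give
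$$t|\nabla_z\log\rho_t(y,z)|^2+t|\partial_t\log\rho_t(y,z)|\le C(1+d^2/t).\tag{2.3}$$
Also $\int d_x^2\rho_t\le2Nt$ [EKS].

**(F3)** For $u\in D(\Delta)$ we have $\|\operatorname{Hess}u\|_2\le\|\Delta u\|_2$. If $u$ is also Lipschitz, then $\nabla|\nabla u|^2=2\operatorname{Hess}u(\nabla u,\cdot)$ [G]. With $g$ the metric tensor, put
$$k[h]=|\operatorname{Hess}h-g|+|\Delta h-N|,\qquad Q[h]=|\nabla h|^2-2h.$$
Then
$$|\nabla Q[h]|\le2k[h]\,|\nabla h|.\tag{2.4}$$

**(F4)** By [J1], $\|\nabla u\|_{L^\infty(B_r)}\le C\big(r^{-1}\operatorname{osc}_{B_{2r}}u+r\|\Delta u\|_{L^\infty(B_{2r})}\big)$.

**(F5)** Let $h\in D(\Delta)$ satisfy $|\nabla h|+|\Delta h|\le\Lambda$. Then $\nabla h$ has a regular Lagrangian flow $(F_a)_{a\in\mathbb R}$ [AT]. Its trajectories are $\Lambda$-Lipschitz, and $(F_a)_\#m\le e^{\Lambda|a|}m$. For each locally Lipschitz $\phi$, we have $\partial_a\phi(F_ay)=(\nabla h\cdot\nabla\phi)(F_ay)$ for a.e. $(a,y)$.

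**(F6)** Put $h_t=2tf_t$, and let $n$ be the essential dimension. Dropping the non-negative Ricci term from Brena's formula [B] gives
$$2E(t)\ge\int\Big(|\operatorname{Hess}h_t-g|^2+\frac{\big(\Delta h_t-N-\operatorname{tr}(\operatorname{Hess}h_t-g)\big)^2}{N-n}\Big)\rho_t .$$
If $n=N$, the numerator vanishes and the fraction is omitted. By Cauchy–Schwarz,
$$\int(\Delta h_t-N)^2\rho_t\le2NE(t),\qquad\int k[h_t]^2\rho_t\le CE(t).\tag{2.5}$$

Let $\mathcal N(t)=\int f_t\rho_t-N/2$ be the Nash entropy.

**Lemma 4.** We have $D(t)=N/2-t\int|\nabla f_t|^2\rho_t\in[0,N/2]$, and $tD(t)$ is non-decreasing. Moreover,
$$\mathcal N'=-D/t,\qquad W=\mathcal N-D,\qquad D^2\le NE/2,\qquad D(t)\le W(0+)-W(t).$$

*Proof.* Put $\tilde D=N/2-t\int|\nabla f_t|^2\rho_t=\frac12\int(N-\Delta h_t)\rho_t$. By (2.2), $0\le\tilde D\le N/2$. By definition, $W=\mathcal N-\tilde D$. Differentiation under the integral, justified by (2.1) and (2.3), gives $\mathcal N'=-\tilde D/t$. Hence $(t\tilde D)'=E\ge0$, and so $\tilde D=D$. The two inequalities follow from (2.5) and from $D(t)\le\int_0^tE(s)\,ds/s$. ∎

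## 3. Entropy and volume

Put $\Theta(\tau)=(4\pi\tau)^{-N/2}\int e^{-d_x^2/4\tau}$.

**Proposition 5.** For all $t,\tau>0$,
$$f_{4t}(x)\le\mathcal N(t),\qquad \mathcal N(\tau)\le\log\Theta(\tau)\le\mathcal N(t)+\frac N2\log\Big(1+\frac{4t}\tau\Big).\tag{3.1}$$

*Proof.* We first prove
$$\int\rho_t\log\frac{\rho_t}{\rho_{2t}}\le\frac N2\log2-\frac N4,\tag{3.2}$$
using the interpolation behind Wang's dimensional log-Harnack inequality [W].

By (2.1), $u=\rho_t/\rho_{2t}$ lies in $L^2\cap L^\infty$. Also $P_{2t}u(x)=1$. For $\varepsilon>0$ and $0\le b<2t$, set $\phi_b=\log(1+P_bu/\varepsilon)$ and $a(b)=t-b^2/4t$. Integrate by parts, complete the square, and use $\int|\nabla f_a|^2\rho_a\le N/2a$:
$$\frac d{db}\int\phi_b\rho_{a(b)}=\int|\nabla\phi_b|^2\rho_a-(1+a')\int\nabla\phi_b\cdot\nabla\rho_a\ge-\frac{N(1+a')^2}{8a}=-\frac N{8t}\,\frac{2t-b}{2t+b}.$$
As $b\to2t$, $\int\phi_b\rho_{a(b)}\to\log(1+1/\varepsilon)$. Integrating over $(0,2t)$ gives
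$$\int\rho_t\log(\varepsilon+u)\le\log(1+\varepsilon)+\frac N2\log2-\frac N4,$$
and (3.2) follows as $\varepsilon\to0$.

By Jensen's inequality and (3.2),
$$\log\rho_{4t}(x,x)=\log\int\frac{\rho_{2t}^2}{\rho_t}\rho_t\ge\int\rho_t\log\rho_t-2\int\rho_t\log\frac{\rho_t}{\rho_{2t}}\ge-\mathcal N(t)-\frac N2\log(16\pi t).$$
This says $f_{4t}(x)\le\mathcal N(t)$. By (2.2), $f_{4t+\tau}\le\mathcal N(t)+d_x^2/4\tau$. Inserting this in $\int\rho_{4t+\tau}=1$ gives the upper bound for $\Theta$. For the lower bound, Jensen's inequality gives $\log\Theta(\tau)\ge\int(f_\tau-d_x^2/4\tau)\rho_\tau\ge\mathcal N(\tau)$. ∎

Let $\mu=-dv\ge0$ and $\Psi(u)=\Gamma(N/2+1)^{-1}\int_0^us^{N/2}e^{-s}ds$. Fubini's theorem gives
$$\Theta(\tau)=v(\infty)+\int_0^\infty\Psi(\sigma^2/4\tau)\,d\mu(\sigma).\tag{3.3}$$
In particular, (3.1) implies
$$\log v(\infty)\le\mathcal N(t)\le\log v(0+).\tag{3.4}$$

**Proof of Theorem 1(a).** Scale so that $t=1$, and write $D=D(1)$. For $s\le1$ we have $D(s)\le\min\{N/2,D/s\}$. Therefore
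$$0\le\mathcal N(s)-\mathcal N(1)\le\min\{D/s,\sqrt{2ND/s}\}.\tag{3.5}$$
Let $\bar r=\min\{r,1\}$, and take any $\gamma>\sqrt D/\bar r$. Since $|W(1)-\mathcal N(1)|=D\le C\sqrt D$, it suffices to show
$$|\log v(r)-\mathcal N(1)|\le C\gamma .$$

Suppose first that $\gamma\le\gamma_0(N,R)$ is small. Use (3.1) and (3.5) at the time $\gamma\bar r^2$. For $\tau\in[\bar r^2/8,\bar r^2/4]$ they give
$$0\le\log\Theta(\tau)-\mathcal N(1)\le(1+16N)\gamma .$$
For $u_0\in[1,R^2]$ and all $u>0$,
$$|\Psi(u)-1_{\{u\ge u_0\}}|\le C\big(\Psi(2u)-\Psi(u)\big).$$
Indeed, the right side is positive and continuous. It is comparable to $\Psi(u)$ near $0$ and to $1-\Psi(u)$ near $\infty$. Taking $u_0=r^2/\bar r^2$ and using (3.3),
$$|v(r)-\Theta(\bar r^2/4)|\le C\big(\Theta(\bar r^2/8)-\Theta(\bar r^2/4)\big)\le C\gamma e^{\mathcal N(1)}.$$
This proves the claim for small $\gamma$.

If $\gamma\ge\gamma_0$, then (2.1) and Bishop–Gromov give $|\log v(r)-\mathcal N(\bar r^2)|\le C$. The claim then follows from (3.5). The second inequality in (a) follows from Lemma 4. ∎

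## 4. Almost conical functions at one scale

Put
$$p_N=\max\{N-1,(N+3)/2\}.$$
Fix $\Lambda\ge1$ and $q=p_N+2\kappa$ with $\kappa>0$. In this section constants depend on $N,q,\Lambda$, and $\eta>0$ is small in terms of these. Write $\ell=\log(1/\eta)$. The notation $S\preceq T$ means $S\le C\ell^CT$.

We assume the following, with $k=k[h]$ and $Q=Q[h]$.

**(H)** $m(B_1)=1$. The function $h\in D(\Delta)$ is Lipschitz, supported in $B_{80}$, and satisfies $h(x)=0$ and
$$|\nabla h|+|\Delta h|\le\Lambda,\qquad\int_{B_{40}}k^2\le\Lambda\eta^q,\qquad|(Q)_{B_1}|\le\Lambda\eta,\qquad|\nabla h|\le\Lambda\sqrt\eta\ \text{ on }B_\eta .$$

Note that $m(B_\sigma(w))\ge\sigma^N/C$ for $w\in B_{40}$ and $\sigma\le40$. Applying (F3) to $\chi\,(h-h(y))$, with $\chi$ a cut-off for $B_\sigma(y)$, gives
$$(k)_{B_\sigma(y)}\le C(1+1/\sigma)\qquad\text{for all }y,\sigma.\tag{4.1}$$
Define
$$k_0=k1_{B_{40}},\quad I(y)=\int\frac{k_0^2}{d(y,\cdot)+\eta},\quad U=\eta Mk_0+(\eta^{2-p_N}I)^{1/2},\quad\varphi_\tau(y,z)=-2\tau\log\rho_\tau(y,z).$$
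Call $(y,z,\tau)$ *admissible* if $y,z\in B_{10}$, $\ 2\eta^2<\tau<\eta\ell$ and $d(y,z)<\tau/\eta$. For such triples,
$$|\varphi_\tau(y,z)-d^2(y,z)/2|\le C\tau\ell.\tag{4.2}$$
One inequality is the upper bound in (2.1). The other follows from $\rho_{\tau^2}(y,y)\ge1/C$ and the Harnack inequality between times $\tau^2$ and $\tau$.

**Lemma 6.** Write $V=\nabla h\cdot\nabla$. For every $z,\tau$ and a.e. $y$ such that $(y,z,\tau)$ is admissible,
$$\big|(V_y+\tau\partial_\tau-1)\varphi_\tau(y,z)-h(y)+h(z)\big|\le C\tau+C\ell^C\frac\tau\eta U(y)+C\min\Big\{\eta,\ \ell^C\frac\tau\eta U(z)\Big\}.\tag{4.3}$$

*Proof.* **Step 1: an identity.** For $0<s<\tau$ put
$$A=\rho_s(y,\cdot),\qquad\tilde A=\rho_{\tau-s}(z,\cdot),\qquad\rho=\rho_\tau(y,z),\qquad J(s)=\int A\,V\tilde A.$$
The kernels $A,\tilde A$ are test functions in the sense of [G], and they depend smoothly on $s$ in $W^{1,2}$. The definition of the Hessian gives
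$$\int(\Delta A\,V\tilde A+\Delta\tilde A\,VA)=-2\int\operatorname{Hess}h(\nabla A,\nabla\tilde A)+\int\Delta h\,\nabla A\cdot\nabla\tilde A .$$
Integration by parts gives $J'=\int(\Delta A\,V\tilde A+\Delta\tilde A\,VA+A\,\Delta\tilde A\,\Delta h)$. Also $\int A\Delta\tilde A=-\int\nabla A\cdot\nabla\tilde A=\partial_\tau\rho$. Hence $J'=2\partial_\tau\rho+e(s)$, where
$$e(s)=-2\int(\operatorname{Hess}h-g)(\nabla A,\nabla\tilde A)+\int(\Delta h-N)(\nabla A\cdot\nabla\tilde A+A\Delta\tilde A).$$
Moreover,
$$\frac d{ds}\int hA\tilde A=2J+\int A\tilde A\,\Delta h.$$

As $s\to0$, $J(s)=P_s(V\tilde A)(y)\to V_y\rho$ in $L^2(dm(y))$, hence a.e. along a sequence. Steps 2 and 3 show that $(\tau-s)e(s)$ is integrable whenever $U(y)<\infty$. So for a.e. $y$,
$$(h(z)-h(y))\rho=2\tau V_y\rho+2\tau^2\partial_\tau\rho+2\int_0^\tau(\tau-s)e(s)\,ds+O(\tau\rho).$$

Let $\beta_s=A\tilde A/\rho$. This is a probability density, that of the Brownian bridge. Put
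$$\omega=s^{-1/2}+\frac{d(y,\cdot)}s,\qquad\tilde\omega=(\tau-s)^{-1/2}+\frac{d(z,\cdot)}{\tau-s}.$$
By (2.3), $|e(s)|\le C\rho\int k\,\tilde\omega(\omega+\tilde\omega)\beta_s$. Split the time integral at $\tau/2$ and reverse time in the second half. The left side of (4.3) is then at most $C(\tau+\mathcal R_1(y,z)+\mathcal R_2(z,y))$, where
$$\mathcal R_1(y,z)=\tau\int_0^{\tau/2}\!\!\int k\,\tilde\omega(\omega+\tilde\omega)\beta_s\,dm\,ds,\qquad\mathcal R_2(y,z)=\int_0^{\tau/2}\!s\int k\,\omega(\omega+\tilde\omega)\beta_s\,dm\,ds .$$
It remains to prove, for all admissible triples, that
$$\mathcal R_1(y,z)+\mathcal R_2(y,z)\le C\tau+C\ell^C\frac\tau\eta U(y),\qquad\mathcal R_2(y,z)\le C\eta.\tag{4.4}$$
Write $u=d(y,\cdot)$ and $\nu=d(y,z)/\tau<1/\eta$.

**Step 2: times $s\le\eta^2$.** The Harnack inequality gives
$$\tilde A\le C\rho_{\tau+\eta^2}(y,z)\,e^{u^2/4(s+\eta^2)},$$
and (2.3) gives $\rho_{\tau+\eta^2}(y,z)\le C\rho$. Thus
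$$\beta_s\le C\,m(B_{\sqrt s}(y))^{-1}e^{-u^2/5s+u^2/8s}.$$
Also $\omega=s^{-1/2}(1+u/\sqrt s)$ and $\tilde\omega\le C\eta^{-1}(1+u/\sqrt s)$.

Put $\bar k_s=m(B_{\sqrt s}(y))^{-1}\int ke^{-u^2/20s}$. These times contribute at most
$$C\frac\tau\eta\int_0^{\eta^2}s^{-1/2}\bar k_s\,ds\ \text{ to }\mathcal R_1,\qquad C\int_0^{\eta^2}\bar k_s\,ds\ \text{ to }\mathcal R_2 .$$
Summing over dyadic annuli and using (4.1) gives both $\bar k_s\le C(1+Mk_0(y))$ and $\bar k_s\le Cs^{-1/2}$. So these contributions satisfy (4.4).

**Step 3: times $\eta^2\le s\le\tau/2$.** The triangle inequality gives
$$\frac{u^2}s+\frac{d^2(z,\cdot)}{\tau-s}-\frac{d^2(y,z)}\tau\ge\frac{(u-\nu s)^2}s .$$
By (2.1) and (4.2), $\beta_s\le\eta^{-C}(1+u)^Ce^{-(u-\nu s)^2/4s}$.

Consider the shell $\Sigma_s=\{|u-\nu s|\le\ell\sqrt s\}\subset B_{40}$. By (4.1) and polynomial volume growth, its complement contributes at most $\eta^{-C}e^{-\ell^2/8}\le\eta^2$ to $\mathcal R_1+\mathcal R_2$.

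On the shell we need a density bound without the factor $\eta^{-C}$. The Li–Yau inequality for $A$ and $\tilde A$ gives $\Delta\beta_s\ge-(N/s)\beta_s$. Hence
$$\beta_s\le e^NP_s\beta_s\le Cs^{-N/2}\quad\text{on }B_{40}.$$

Restrict $s$ further to a dyadic interval $[s_0,2s_0]$, with $s_0=2^i\eta^2\le\tau/2$. There are at most $C\ell$ such intervals. Put $\nu_0=\nu+s_0^{-1/2}\le2/\eta$. On $\Sigma_s$ we have $\omega+\tilde\omega\preceq\nu_0$.

A given point lies in $\Sigma_s$ for a set of these times of measure at most
$$\min\{s_0,C\ell\sqrt{s_0}/\nu\}\preceq\sqrt{s_0}/\nu_0.$$
Therefore $\bar\beta=\int\beta_s1_{\Sigma_s}ds$, integrated over these times, satisfies
$$\bar\beta\preceq s_0^{(1-N)/2}/\nu_0,\qquad\int\bar\beta\le s_0 .$$
It is supported in a ball $B_\sigma(y)$ with $\sigma+\eta\preceq s_0/\eta$. By Cauchy–Schwarz, $T=\nu_0\int k\bar\beta$ satisfies
$$T^2\preceq\eta^{-1}s_0^{(3-N)/2}\int_{B_\sigma(y)}k_0^2\ \preceq\ \eta^{2-p_N}\,\frac\eta{s_0}\int_{B_\sigma(y)}k_0^2 .$$
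The last step uses $\eta^{-2}s_0^{(5-N)/2}\preceq\eta^{2-p_N}$ for $\eta^2\le s_0\le\eta\ell$. This is where $p_N$ comes from.

It follows that $T\preceq U(y)$. By (H), also $(s_0/\eta)T\preceq\eta^{1+\kappa}$. The interval contributes $\preceq(\tau/\eta)T$ to $\mathcal R_1$ and $\preceq(s_0/\eta)T$ to $\mathcal R_2$. Summing over the intervals proves (4.4). ∎

**Lemma 7.** Under (H), $|2h-d_x^2|\le1/100$ on $B_{10}$. Moreover, there is a finite family $\mathcal A$ of $\Lambda$-Lipschitz arcs $y:[-1,2]\to B_8$ with the following properties, where $\xi=\eta\ell$.

1. For every $y\in\mathcal A$ and every $a$, $\ |2h(y(a))-e^{2a}|\le C\eta$.
2. If $w\in B_{10}$ and $2h(w)=e^{2a}$ with $a\in[-1,2]$, then $d(w,y(a))\le C\eta$ for some $y\in\mathcal A$.
3. For $y,z\in\mathcal A$ and $a\in[0,1]$, $\ |e^{-a}d(y(a),z(a))-d(y(0),z(0))|\le C\xi$.
4. For $y\in\mathcal A$ and a point $z\in B_{10}$, put $G(a)=e^{-a}\big(d^2(y(a),z)-e^{2a}-2h(z)\big)$. Then for $0\le a_1\le a_2\le1$,
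$$|G(a_2)-G(a_1)|\le C\xi\big(\xi+a_2-a_1+d(y(a_1),z)\big).$$

*Proof.* **The first assertion.** By (H) and the maximal inequality, $(U^2)_{B_\eta}\le C\eta$. Fix $z\in B_{10}$. Choose $y\in B_\eta$ with $U(y)+|\nabla h|(y)\le C\sqrt\eta$ such that (2.3) and (4.3) hold at $y$ for a.e. $\tau\in[20\eta,40\eta]$.

By (2.3), $|\nabla_y\varphi_\tau|\le C$. So (4.3) gives
$$|\tau^2\partial_\tau(\varphi_\tau/\tau)+h(z)|\preceq\sqrt\eta.$$
Integrating, $|2\varphi_{20\eta}-\varphi_{40\eta}-h(z)|\preceq\sqrt\eta$. Now apply (4.2).

**A bound for $Q$.** Apply the Poincaré inequality and (2.4) on the balls $B_\sigma(y)$, $\sigma=16\cdot2^{-i}$, and telescope. For a.e. $y\in B_{10}$,
$$|Q(y)|\le\Lambda\eta+C\sum_\sigma\sigma\,(k)_{B_\sigma(y)}\le\Lambda\eta+C\ell\,U(y).\tag{4.5}$$
Here the terms with $\sigma\le\eta$ sum to at most $C\eta Mk_0(y)$. Each remaining term is at most $C(\sigma^{3-N}I(y))^{1/2}\le CU(y)$.

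**Construction of the arcs.** Let $w\in B_{10}$ satisfy $2h(w)=e^{2a_0}$ with $a_0\in[-1,2]$. For $y'\in B_\eta(w)$ put $y(a)=F_{a-a_0}(y')$. Let $K>2\Lambda$ be a constant to be chosen. Let $Z\subset[-1,2]$ be the maximal interval containing $a_0$ on which
$$|2h(y(a))-e^{2a}|\le K\eta.$$
By the first assertion, $y(Z)\subset B_8$.

Since $h$ is Lipschitz, for $a\in Z$ and any point $w'$ we have
$$d(y(a),w')+\eta\ge C_K^{-1}\big(|e^{2a}-2h(w')|+\eta\big).$$
Hence $\int_ZI(y(a))\,da\le C_K\ell\eta^q$.

For each $w'$, the set $\{a\in[-1,2]:|2h(w')-e^{2a}|\le K\eta\}$ has measure at most $C_K\eta$. The compression bound in (F5) therefore gives
$$\frac1{m(B_\eta(w))}\int_{B_\eta(w)}\int_Z(Mk_0)^2(y(a))\,da\,dm(y')\le C_K\eta^{1-N+q}.$$
Since $q\ge N-1+2\kappa$, for a set of $y'$ of positive measure we obtain
$$\int_ZU(y(a))\,da\le C_K\ell\,\eta^{1+\kappa}.\tag{4.6}$$

Along a.e. trajectory, $\frac d{da}\big(e^{-2a}h(y(a))\big)=e^{-2a}Q(y(a))$. By (4.5) and (4.6),
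$$|2h(y(a))-e^{2a}|\le C_0\eta+C_K\ell^2\eta^{1+\kappa}\quad\text{on }Z,$$
with $C_0$ independent of $K$. Take $K>2C_0$ and then $\eta$ small. Maximality forces $Z=[-1,2]$.

Choose one such arc for each $w$ in a finite $\eta$-net of $\{w\in B_{10}:e^{-2}\le2h(w)\le e^4\}$. This gives properties 1 and 2.

**Properties 3 and 4.** By (F5) and Fubini's theorem, we may choose the tuple of starting points outside a null set so that the following holds. For each arc $y$, inequality (4.3) holds at $y(a)$, with $V_y$ replaced by $\partial_a$, for a.e. admissible $(a,z,\tau)$. For each other arc $z(\cdot)$, it also holds with $z=z(b)$ for a.e. admissible $(a,b,\tau)$.

The function $\varphi$ is locally Lipschitz. So we may integrate these inequalities along almost every line of a given direction in the variables $(a,b,\log\tau)$. Admissibility is an open condition, so the integrated bounds below extend by continuity to every such line and every point $z$.

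For property 3, put $L=\xi+\max_{[0,1]}d(y(a),z(a))$ and $\tau=\eta Le^{2a}$. Add (4.3) to its symmetric version. The $h$ terms cancel, leaving
$$\Big|\frac d{da}\Big(e^{-2a}\varphi_\tau(y(a),z(a))\Big)\Big|\le C\eta L+C\ell^CL\big(U(y(a))+U(z(a))\big).$$
By (4.6) and (4.2),
$$|e^{-2a}d^2(y(a),z(a))-d^2(y(0),z(0))|\le C\xi L\quad\text{on }[0,1].$$
This first gives $L\le C(\xi+d(y(0),z(0)))$, and then property 3.

For property 4, put $L=\xi+\Lambda(a_2-a_1)+d(y(a_1),z)$ and $\tau=\eta Le^a$. Bound the minimum in (4.3) by $\eta$, and use property 1:
$$\Big|\frac d{da}\Big(e^{-a}\big(2\varphi_\tau(y(a),z)-e^{2a}-2h(z)\big)\Big)\Big|\le C\eta+C\ell^CL\,U(y(a)).$$
The integral of the right side over $[a_1,a_2]$ is at most $C\eta L$. Conclude with (4.2). ∎

## 5. From an almost conical function to a cone

**Proposition 8.** Let $p>p_N$, $\Lambda\ge1$ and $0<\delta<1$. Let $h\in D_{\rm loc}(\Delta)$ be locally Lipschitz, with
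$$|\Delta h|\le\Lambda,\quad|\nabla h|\le\Lambda(d_x+\delta)\ \text{ on }B_{80},\qquad(k[h]^2)_{B_r}\le\Lambda(\delta/r)^p\ \text{ for }\delta\le r\le80 .$$
Then $\mathcal C(1)\le C(N,p,\Lambda)\,\delta$.

*Proof.* We may assume that $h(x)=0$ and that $\delta$ is small. Then $X\ne B_1$, since otherwise $\int\Delta h=0$ would contradict the last hypothesis. Fix $q$ with $\max\{p_N,p/2\}<q<p$, and put $\gamma=p/q$. Then $1<\gamma<2$ and $\gamma\le p/2$.

**Step 1: rays.** We have $|Q[h]|\le C\delta^2$ on $B_{2\delta}$. For $\delta\le r\le1$, the Poincaré inequality and (2.4) give
$$|(Q[h])_{B_r}-(Q[h])_{B_{r/2}}|\le Cr^2(\delta/r)^{\gamma}.$$
Summing over dyadic radii gives $|(Q[h])_{B_r}|\le Cr^2(\delta/r)^\gamma$.

Let $\chi$ be a cut-off for $B_{40r}$. In the metric $d/r$, with normalized measure, the function $r^{-2}\chi h$ then satisfies (H) with $\eta=(\delta/r)^\gamma$ and a uniform constant. So Lemma 7 applies when $K_0\delta\le r\le1$, for a large constant $K_0$.

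Apply it at the scales $r_j=e^{-j}$, $0\le j\le J$, where $K_0\delta\le r_J<eK_0\delta$. Call the resulting families $\mathcal A_j$. Put $\eta_j=(\delta/r_j)^\gamma$ and $\delta_j=r_j\eta_j\log(1/\eta_j)$. Consecutive $\delta_j$ are comparable. Since $\gamma>1$,
$$\sum_j\delta_j\le C\delta.\tag{5.1}$$

A *ray* is a sequence $y=(y_0,\dots,y_J)$ with $y_j\in\mathcal A_j$ and $d(y_j(0),y_{j+1}(1))\le C_1\delta_j$. By properties 1 and 2, we can fix $C_1$ so that every arc extends inwards and outwards to a ray. Let $Y$ be the finite set of rays. Parametrize a ray by
$$y(r)=y_j(\log(r/r_j))\qquad\text{for }r_j\le r<er_j .$$
Then $2h(y(r))=r^2+O(\delta r)$ and $d_x(y(r_J))\le C\delta$. By property 2 and the first assertion of Lemma 7, every point of $\bar B_1$ is within $C\delta$ of some $y(r)$.

**Step 2: the law of cosines.** Let $y,z\in Y$ and $c=d(y(1),z(1))$. On the $j$-th piece, and at the adjacent jumps, $d(y(s),z(s))/s$ varies by at most $C\delta_j/r_j$, by property 3. Thus
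$$d_s:=d(y(s),z(s))=sc+O(\delta).\tag{5.2}$$

Let $r_J\le s\le r<e$ and $L=\delta+(r-s)+d_s$. For $s\le\sigma\le r$ put
$$G(\sigma)=\frac{d^2(y(\sigma),z(s))-\sigma^2-2h(z(s))}{\sigma}.$$
On the $j$-th piece, $d(y(\sigma),z(s))\le C\min\{r_j,L\}$. Property 4, the bound on the jumps, and (5.1) give
$$|G(r)-G(s)|\le C\sum_j\delta_j\min\{1,L/r_j\}\le C\delta L/r,$$
where the sum is over the pieces meeting $[s,r]$. For the last inequality, note that either $s\le r/2$, so that $L\ge r/2$, or all these $r_j$ are comparable to $r$.

Replacing $2h(z(s))$ by $s^2$ changes $G(r)-G(s)$ by $O(\delta(r-s)/r)$. Hence
$$d^2(y(r),z(s))=(r-s)^2+\frac rsd_s^2+O(\delta L)=(r-s)^2+rsc^2+O(\delta L).$$
The second equality uses (5.2), $rc\le CL$ and $\delta r/s\le L$. Since $L\le C\delta+2\sqrt{(r-s)^2+rsc^2}$, we obtain
$$\Big|d(y(r),z(s))-\sqrt{(r-s)^2+rsc^2}\Big|\le C\delta.\tag{5.3}$$

Taking $z=y$ and $s=r_J$ gives $d_x(y(r))=r+O(\delta)$. Hence $c\le2+C\delta$ for all pairs of rays.

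Put $\operatorname{ch}(\theta)=2\sin(\min\{\theta,\pi\}/2)$. Define $\theta_0(y,z)\in[0,\pi]$ by $\operatorname{ch}\theta_0=\min\{c,2\}$, and set $y(r)=x$ for $r<r_J$. Then (5.3) holds for all $r,s\in[0,1]$ with $\operatorname{ch}\theta_0$ in place of $c$.

**Step 3: an exact metric on $Y$.** Consider a chain $y^0,\dots,y^n$ of rays with total angle $S=\sum\theta_0(y^{i-1},y^i)<\pi$. Draw half-lines in the plane with these successive angles, and join the unit points of the first and last by a segment. The segment meets each half-line at radius at most $1$. By (5.3) and the triangle inequality in $X$,
$$\operatorname{ch}\theta_0(y^0,y^n)\le\operatorname{ch}S+Cn\delta.\tag{5.4}$$
In particular, there is a constant $K_1>0$ such that $\theta_0(y^0,y^2)\le S+K_1\delta$ whenever $n=2$ and $S\le\pi/2$.

For $y\ne z$, let $\theta(y,z)$ be the minimum of $S+nK_1\delta$ over all chains from $y$ to $z$, truncated at $\pi$. This defines a metric on $Y$, and $\theta\le\theta_0+K_1\delta$.

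Take a minimizing chain with the fewest steps. Any two consecutive steps have total angle above $\pi/2$, since otherwise merging them would not increase the cost. So either $S\ge\pi$ or $n\le3$. In both cases $\operatorname{ch}\theta_0\le\operatorname{ch}\theta+C\delta$, using (5.4) when $S<\pi$. Thus
$$|\operatorname{ch}\theta-\operatorname{ch}\theta_0|\le C\delta.$$

The distance in the cone over $(Y,\theta)$ is $\sqrt{(r-s)^2+rs\operatorname{ch}^2\theta}$. Relate $(r,y)$, for $r\le1$, to the points of $\bar B_1$ within $C\delta$ of $y(r)$. This is a correspondence that contains $(x,o)$ and has distortion $O(\delta)$. ∎

## 6. Proofs of Theorem 1(b) and Theorem 2

Scale so that $t=1$, and write $E=E(1)$ and $D=D(1)$. Constants may now depend on $R$. In each case we verify the hypotheses of Proposition 8 on $B_{80R}$, and then rescale by $R$.

**Proof of Theorem 1(b).** Put $p=\max\{4,N\}$, so that $p>p_N$. We may assume $E<1$. Take any $\delta\in(E^{1/p},1)$ and $h=2f_1$. By Lemma 4, $D\le C\delta^2$.

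By (2.3), $|\Delta h|\le C(1+d_x^2)$. By (2.5), (2.1) and Bishop–Gromov,
$$(k[h]^2)_{B_r}\le CEr^{-N}\le C(\delta/r)^p\qquad(\delta\le r\le80R).$$

It remains to bound the gradient. We have $\rho_{2s}(x,x)=\int\rho_s^2$ and $\int\rho_s^2\Delta f_s=2\int|\nabla\rho_s|^2$. With (2.1) and (2.2), these give
$$0\le-\frac d{ds}f_{2s}(x)=\frac{\int(N/2s-\Delta f_s)\rho_s^2}{\rho_{2s}(x,x)}\le\frac{CD(s)}s .$$
Integrating over $[1/4,1]$ gives $f_{1/2}(x)-f_2(x)\le CD$. By the Harnack inequality,
$$f_2(x)-d_x^2/4\le f_1\le f_{1/2}(x)+d_x^2/2 .$$
So $\operatorname{osc}_{B_{2r}}h\le Cr^2$ for $r\ge\delta$. By (F4), $|\nabla h|\le C(d_x+\delta)$ on $B_{80R}$. Proposition 8 now applies. ∎

**Proof of Theorem 2.** Put $p=1/\alpha$, so that $p>N-1=p_N$. We may assume $D<1$. Take any $\delta\in(D^{1/p},1)$. We glue the functions $h_t=2tf_t$ from different scales.

Let $r_j=2^{-j}$ for $0\le j\le J$, where $\delta/2<r_J\le\delta$. Since $\int_0^1E(t)\,dt=D$, we can choose $t_j\in[r_j^2/2,r_j^2]$ with $E(t_j)\le2D/r_j^2$.

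Write $\|u\|_j=(u^2)_{B_{4r_j}}^{1/2}$. For $t\in[r_j^2/8,r_j^2]$, estimates (2.1), (2.3) and (2.5) give
$$|\nabla h_t|\le Cr_j,\quad|\Delta h_t|\le C\ \text{ on }B_{4r_j},\qquad\|k[h_t]\|_j\le C\sqrt{E(t)}.\tag{6.1}$$
The heat equation reads
$$\partial_th_t=\Delta h_t-N-Q[h_t]/2t.$$
By (2.4) and the Poincaré inequality, $\|\partial_th_t-(\partial_th_t)_{B_{4r_j}}\|_j\le C\sqrt{E(t)}$.

Let $w_j$ be $h_{t_{j+1}}-h_{t_j}$ minus its mean over $B_{4r_j}$. Then
$$\|w_j\|_j\le C\int_{t_{j+1}}^{t_j}\sqrt{E(t)}\,dt\le Cr_j\sqrt D,\qquad\|\Delta w_j\|_j\le C\sqrt D/r_j .$$
Let $\chi_j$ be a cut-off for $B_{r_j}$. Caccioppoli's inequality bounds the $L^2$ mean of $|\nabla w_j|$ on $B_{2r_j}$ by $C\sqrt D$. With (F3), this gives
$$\|\operatorname{Hess}(\chi_jw_j)\|_2\le\|\Delta(\chi_jw_j)\|_2\le C\sqrt D\,r_j^{-1}m(B_{r_j})^{1/2}.$$
By (6.1), also $|\nabla(\chi_jw_j)|\le Cr_j$ and $|\Delta(\chi_jw_j)|\le C$.

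Define $h=h_{t_0}+\sum_{j<J}\chi_jw_j$. On $B_{r_i}$,
$$h=h_{t_i}+\text{const}+\sum_{i\le j<J}\chi_jw_j .$$
Outside $B_{r_{i+1}}$, at most two terms of this sum are non-zero. Hence $|\Delta h|\le C$ and $|\nabla h|\le C(d_x+\delta)$ on $B_{80R}$.

Since $r_J\ge\sqrt D/2$, Theorem 1(a) gives $m(B_{r_j})\le C(r_j/r_i)^Nm(B_{r_i})$ for $i\le j\le J$. Therefore
$$(k[h]^2)_{B_{r_i}}^{1/2}\le C\frac{\sqrt D}{r_i}\sum_{j\ge i}\Big(\frac{r_j}{r_i}\Big)^{N/2-1}\le C\frac{\sqrt D}{r_i}.$$
The same computation bounds the $L^2$ mean of $k[h]$ on $B_{80R}$ by $C\sqrt D$. Thus
$$(k[h]^2)_{B_r}\le CD/r^2\le C(\delta/r)^p\qquad(\delta\le r\le80R).$$
Proposition 8 gives the first inequality of the theorem, and Lemma 4 gives the second. ∎

## 7. Proof of Theorem 3

**(i) A pole near the vertex.** Let $X=[0,\infty)$, $m=y^{N-1}dy$ and $x=\varepsilon$. The heat kernel is the Bessel kernel
$$\rho_t(y)=c_Nt^{-N/2}e^{-(y^2+\varepsilon^2)/4t}\,\Phi(\varepsilon y/2t),\qquad\Phi(z)=\sum_{i\ge0}\frac{(z^2/4)^i}{i!\,\Gamma(i+N/2)} .$$
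We have $|\Phi'(z)/\Phi(z)-z/N|\le Cz^3$ for $z\ge0$. So, uniformly for $t\in[1,2]$,
$$\partial_yf_t=\frac y{2t}\Big(1-\frac{\varepsilon^2}{2Nt}\Big)+O(\varepsilon^4y^3).$$
Since $\int y^2\rho_t=2Nt+\varepsilon^2$, Lemma 4 gives $tD(t)=\varepsilon^2/4+O(\varepsilon^4)$. As $(tD)'=E$, some $t\in[1,2]$ has
$$E(t)\le C\varepsilon^4,\qquad D(t)\le C\varepsilon^2 .$$

On the other hand, $v(r)$ is proportional to $(1+\varepsilon/r)^N$ for $r>\varepsilon$. So $\log v(1/2)-\log v(1)\ge c\varepsilon$, and the exponents in Theorem 1(a) are optimal.

In a cone, every point of $\bar B_r(o)$ lies on a segment from $o$ to a point at distance $r$. In $X$, every $w>\varepsilon$ satisfies
$$d(x,0)+d(0,w)-d(x,w)=2\varepsilon.$$
Hence $\mathcal C(R\sqrt t)\ge c\varepsilon$, which proves the claim about Theorem 1(b).

For integer $N$, use instead $[0,\infty)\times\mathbb R^{N-1}$ with $x=(\varepsilon,0)$. Its $D$ is that of the case $N=1$. Moreover $v(r)=\frac12+c\varepsilon/r+O(\varepsilon^2)$ for $r\ge1/2$, and the excess above is at least $\varepsilon-O(\varepsilon^2)$ when $|w|\ge1/2$.

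**(ii) A cone with a shaved edge.** Let $N>2$. On $\mathbb R^2$ put
$$\psi(y)=\min\{y_2,\ 2y_2-\varepsilon(2y_1-1)\},\qquad X=\{y_1\ge0,\ \psi\ge0\},\qquad m=\psi^{N-2}dy,\qquad x=0 .$$
The set $X$ is convex and $\psi$ is concave, so this is an RCD$(0,N)$ space.

The measure $m$ is at most $y_2^{N-2}dy$ on the quadrant, with equality on the sector $y_2\ge2\varepsilon y_1$. Hence
$$\log v(0+)-\log v(\infty)\le C\varepsilon^{N-1}.$$
By (3.4), the total oscillation of $\mathcal N$ is at most $C\varepsilon^{N-1}$. Since $sD(s)$ is non-decreasing,
$$D(t)\le\int_t^\infty D(s)\,\frac{ds}s=\mathcal N(t)-\mathcal N(\infty).$$
So $D(t)$ and $W(0+)-W(t)$ are at most $C\varepsilon^{N-1}$ for all $t$. Also $E(t)\le2D(2)\le C\varepsilon^{N-1}$ for some $t\in[1,2]$.

It remains to show that $\mathcal C(R\sqrt t)\ge c\varepsilon$ for this $t$. In a cone, the quantity
$$d^2(o,y)+d^2(o,z)-d^2(y,z)$$
is homogeneous of degree one as $y$ moves along a ray. In $X$, with $x$ in place of $o$, it equals $2\langle y,z\rangle$.

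Suppose a pointed correspondence with a cone has small distortion $\lambda$. Take a point of the cone corresponding to $y=(1/2,0)\in X$, and move it along its ray to radius $1$. Let $y'\in X$ correspond to the result. Then
$$\langle y',z\rangle=2\langle y,z\rangle+O(\lambda)\qquad\text{for }z=(1/2,0)\text{ and }z=(0,1/2).$$
Thus $|y'-(1,0)|\le C\lambda$. But $(1,0)$ is at distance at least $\varepsilon/3$ from $X$, so $\lambda\ge c\varepsilon$.

For integer $N$, the same argument applies to the convex set $\{(y,\zeta)\in X\times\mathbb R^{N-2}:|\zeta|\le\psi(y)\}$ with Lebesgue measure. ∎
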